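# Spectral density of the non-Hermitian diluted Wishart ensemble to all orders in the inverse connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the cavity equations for the sparse asymmetric correlation matrices $F=(XY^\top+\omega YX^\top)/2d$ as a series in $1/d$, where $d$ is the average connectivity. We prove that this series counts the eigenvalues in the bulk of the spectrum correctly to every order. The leading density and its support are obtained in closed form for all asymmetries $-1<\omega<1$, aspect ratios and cross-correlations, and the first correction is explicit. For every $d>0$ we also determine the exact weight of the atom at the origin.

## 1. Introduction

Sample covariance matrices have been studied since Wishart [1], and the Marčenko–Pastur law [2] is the standard null model for their spectra. Two time series give rise to a larger family of matrices. The symmetric part of $XY^\top$ was treated by Bouchaud and Potters [3], its antisymmetric part by Hazarika and Paul [4], and the diluted symmetric problem by Pérez Castillo [5].

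Between these two symmetry classes the eigenvalues are complex. For the dense product $XY^\top$ the density is known explicitly and fills an ellipse [6–8]. More general dense models are described by matrix-valued self-consistent equations [9–11]. Convergence of the eigenvalue distribution has been proved for polynomials in square Ginibre matrices [12, 13].

Guzmán-González and Pérez Castillo [14] introduced the diluted ensemble $(XY^\top+\omega YX^\top)/2d$. Building on Ref. [15], they derived distributional equations for its spectral density by the cavity and replica methods. Their derivation is not rigorous, and the equations are solved by population dynamics.

The usual analytical approach to such equations is an expansion in $1/d$, which goes back to Rodgers and Bray [16]. For Hermitian matrices it has been justified at the level of moments [17, 18]. For non-Hermitian matrices, Baron [19] computed sparse corrections to the elliptic law diagrammatically. Moments do not determine a complex spectrum, so the Hermitian proofs do not carry over.

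Here we solve the equations of Ref. [14] in closed form at leading order. We construct all the higher orders and prove that they describe the eigenvalues when $N\to\infty$ at fixed $d$. To our knowledge, neither the leading density for general $\omega$ nor a proof of such an expansion for a complex spectrum was available.

The proof has three ingredients. The first is a contraction in hyperbolic space, in the spirit of Ref. [20]. The second is a closed system for the moments of the cavity fields. The third is a quantitative bound on small singular values. It adapts two ideas of Sah, Sahasrabudhe and Sawhney [21], developed for matrices with independent entries: approximate null vectors are spread out, and small singular values can be removed one at a time by revealing more randomness.

## 2. Model definitions

Let $\Gamma$ be the bipartite graph on $N$ rows and $T$ columns in which each edge is present independently with probability $d/N$. We take $N/T\to q\in(0,\infty)$ and write $p=1/q$. The edges carry independent pairs $(x_{it},y_{it})$ with law $\varrho$, and all other entries of $X$ and $Y$ vanish.

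The law $\varrho$ has zero means, unit variances and correlation $c$. We assume that it has a bounded density and finite moments of all orders. This covers the Gaussian weights used in Ref. [14]. For $-1<\omega<1$, let

$$F=\frac1{2d}\left(XY^\top+\omega YX^\top\right),\qquad \mu_F=\frac1N\sum_{i=1}^N\delta_{\lambda_i(F)}. \tag{1}$$

Ensemble averages are written $\langle\cdot\rangle$. Define

$$a=\frac{1+\omega}2,\quad \beta=\frac{1-\omega}2\sqrt{1-c^2},\quad \tau=ca,\quad \kappa=-\frac{\omega(1-c^2)}4 .$$

Multiplying $(x_{it},y_{it})^\top$ by the inverse square root of its covariance matrix gives weights $u_{it}\in\mathbb R^2$ with $\langle uu^\top\rangle=1_2$. In these variables,

$$F_{ij}=\frac1d\sum_t u_{it}^\top\, b\,u_{jt},\qquad b=\frac12\begin{pmatrix}\tau&a+\beta\\ a-\beta&\tau\end{pmatrix}. \tag{2}$$

We have $\operatorname{tr}b=\tau$ and $\det b=\kappa$, and the matrices $b$ and $b^\top$ are linearly independent. The rank of $b$ is denoted by $r$. Thus $r=1$ if $\omega=0$, and $r=2$ otherwise.

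## 3. Theoretical derivation of the spectral density

Let $z=z_1+iz_2$ and $\eta\ge0$, and let $\sigma^\pm$ be the Pauli ladder matrices. Set

$$M=\eta+iz\sigma^++iz^*\sigma^-,\qquad S=-\sigma^+\otimes b-\sigma^-\otimes b^\top,$$

$$W_\Lambda=iS(1+i\Lambda S)^{-1},\qquad R_u(W)=(1\otimes u)^\top W(1\otimes u).$$

The cavity equations of Ref. [14] are the identities in distribution

$$\Sigma=\Big[M+\frac1d\sum_{t=1}^{k}R_{u_t}(W_{\Lambda_t})\Big]^{-1},\qquad \Lambda=\frac1d\sum_{j=1}^{k'}\Sigma_j\otimes u_ju_j^\top . \tag{3}$$

Here $k$ and $k'$ are Poisson with means $pd$ and $d$, and the variables on each right-hand side are independent.

Let $\mathcal Q$ be the real three-dimensional space of matrices

$$\Sigma=\begin{pmatrix}v&-ig^*\\-ig&v\end{pmatrix},\qquad g=\xi-i\zeta,\qquad s=\det\Sigma=v^2+|g|^2,$$

and let $\mathcal Q_+$ be its part with $v>0$. For large $d$ the sums in (3) concentrate. This suggests the deterministic equation

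$$\Sigma=\mathcal T(\Sigma):=\big[M+p\operatorname{Tr}_2W_{\Sigma\otimes1}\big]^{-1}, \tag{4}$$

where $\operatorname{Tr}_2$ is the trace over the second factor. Put

$$h=1+\kappa s-\tau\xi,\qquad D=h^2+a^2(s-\xi^2)-\beta^2\zeta^2,\qquad L=a^2+2\kappa h .$$

At $\eta=0$, Eq. (4) on $\mathcal Q_+$ is equivalent to

$$qD=sL,\qquad sL\,z_1=\tau h+a^2\xi,\qquad sL\,z_2=\beta^2\zeta,\qquad s>\xi^2+\zeta^2 . \tag{5}$$

We call the set $\mathcal D$ of those $z$ for which (5) is solvable the *bulk*.

**Theorem 1 (leading order).** *The set $\mathcal D$ is open and bounded. On it, the solution $\Sigma_*(z)$ of (5) is unique and real analytic. The function $\rho_0=\pi^{-1}\partial_{z^*}g$ is positive almost everywhere on $\mathcal D$, has integral $\min(1,r/q)$, and equals*

$$\rho_0=\frac{(H^{-1})_{11}+(H^{-1})_{22}}{\pi},\qquad H=q\,\mathbf n\mathbf n^\top+\frac2{sL}\begin{pmatrix}a^2-\tau^2&0&\tau\kappa\\0&\beta^2&0\\ \tau\kappa&0&-\kappa^2-\frac{L}{2s}\end{pmatrix}, \tag{6}$$

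*where $\mathbf n=(-2z_1,-2z_2,1/s)^\top$.*

*(i) If $\omega\ne0$, the map $z\mapsto w=g^*/s$ is a diffeomorphism from $\mathcal D$ onto*

$$\Omega=\big\{w:\ q|w^2-\tau w+\kappa|^2<(a^2+2\kappa)|w|^2-2\tau\kappa\operatorname{Re}w+2\kappa^2\big\}. \tag{7}$$

*Its inverse is explicit. With $\xi+i\zeta=sw$, the first equation in (5) is a quadratic in $1/s$. Its larger root gives $s$, and the next two equations give $z$. The boundary of $\mathcal D$ is the image of the quartic $\partial\Omega$ under*

$$\Phi_0(w)=w+\frac{w(\tau w-2\kappa)}{q(w^2-\tau w+\kappa)} . \tag{8}$$

*(ii) If $\omega=0$, let $k_0=(1-c^2)(p-1)$ and $\varpi=(k_0^2+16|z|^2)^{1/2}$. Then*

$$\rho_0=\frac4{\pi(1-c^2)\varpi},\qquad \mathcal D=\big\{(1+c^2)\varpi<8cz_1+(1-c^2)^2(1+p)\big\}, \tag{9}$$

*with the origin removed from $\mathcal D$ when $q\ge1$.*

The main result concerns the eigenvalues themselves.

**Theorem 2 (all orders).** *There are real-analytic algebraic functions $\rho_1,\rho_2,\dots$ on $\mathcal D$ with the following property. For every compact $\mathcal K\subset\mathcal D$ and every $n\ge1$, there are $C$ and $d_0$ such that*

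$$\limsup_{N\to\infty}\Big\langle\Big|\mu_F(B)-\sum_{k=0}^{n-1}d^{-k}\int_B\rho_k\,d^2z\Big|\Big\rangle\le Cd^{-n} \tag{10}$$

*for all $d\ge d_0$ and all closed convex sets $B\subset\mathcal K$. Each $\rho_k$ is computed from $\Sigma_*$ and finitely many moments of $\varrho$ by rational operations. In particular, with $\Delta$ the Laplacian in $z$,*

$$\rho_1=-\frac1{8\pi q}\,\Delta\,\Theta(\Sigma_*(z)),\qquad \Theta(\Sigma)=\Big\langle\operatorname{tr}\big[(\Sigma\,R_u(W_{\Sigma\otimes1}))^2\big]\Big\rangle . \tag{11}$$

*Moreover, for every bounded continuous function $f$ on $\mathbb C$,*

$$\lim_{d\to\infty}\limsup_{N\to\infty}\Big\langle\Big|\int f\,d\mu_F-\Big(1-\frac rq\Big)_{\!+}f(0)-\int_{\mathcal D}f\rho_0\,d^2z\Big|\Big\rangle=0 . \tag{12}$$

At finite $d$ the spectrum also has singular parts, which no planar density represents.

**Theorem 3 (singular parts).** *For every $d>0$, $\mu_F(\{0\})$ converges in probability to*

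$$\max_{0\le\theta\le1}\Big\{\exp\Big[-\frac dq\,\mathbb P\big(\mathrm{Poi}(d\theta)<r\big)\Big]-\frac rq\,\mathbb P\big(\mathrm{Poi}(d\theta)>r\big)\Big\}\ \ge\ e^{-d/q}. \tag{13}$$

*No further mass accumulates at the origin: $\langle\mu_F(0<|z|<t)\rangle\le C_d/\ln(1/t)$ for $0<t<1$. In addition, $\liminf_N\langle\mu_F(\mathbb R\setminus\{0\})\rangle\ge pd\,e^{-d-pd}$.*

The proofs are given in the appendices.

## 4. Comparison with known results

For $\omega=0$, Eq. (9) says that the bulk of $2F$ is the ellipse with centre $c(1+p)$ and semi-axes $(1\pm c^2)\sqrt p$. For $q\le1$, this ellipse and its density are those of Akemann, Byun and Kang [8].

The shape is richer when $\omega\neq0$. Take $c=0$, and set $\nu=|\omega|+1/|\omega|$ and $t=|w|^2/|\kappa|$. Let $\phi$ be the angle between $w$ and $\sqrt\omega$. Then (7) reads

$$qt^2-(\nu+2q\cos2\phi)\,t+q-2<0 .$$

Solving this inequality along each ray gives three phases.

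- For $q<2$, the bulk is simply connected.
- For $|\omega|<2-\sqrt3$ and $2<q<\nu^2/[4(\nu-2)]$, it is an annulus.
- In all other cases with $q>2$, it consists of two lobes.

As an example of (11), take Gaussian weights with $\omega=c=0$ and $q=1$. In the variable $z'=2z$ one finds $|g|=1$, $1+v^2=1/|z'|$ and

$$R_u=\frac1{1+v^2}\begin{pmatrix}vx^2&-ixy\\-ixy&vy^2\end{pmatrix}.$$

Hence $\Theta=6-16|z'|+10|z'|^2+2\operatorname{Re}z'^2$, and

$$\rho_0+\frac{\rho_1}d=\frac1{\pi|z|}+\frac1d\Big(\frac4{\pi|z|}-\frac{20}\pi\Big),\qquad 0<|z|<\tfrac12 .$$

The theorems also qualify two numerical observations in Ref. [14]. First, Eq. (13) gives an atom at the origin for every $q$, so a bounded density there can refer only to the continuous part. Second, the fraction of real eigenvalues is always positive. On a real segment inside the bulk, however, Eq. (10) shows that it is smaller than any power of $1/d$.

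## 5. Conclusions

In the bulk, the spectral density of the non-Hermitian diluted Wishart ensemble has a complete asymptotic expansion in $1/d$. Its coefficients follow from the algebraic system (5), without population dynamics. The atom at the origin is known exactly at every connectivity.

The expansion is asymptotic and we have not evaluated its constants, so (10) gives no numerical error bar at a particular value such as $d=5$. At the edge of $\mathcal D$ and beyond it, we have proved only the leading-order statement (12).

# Appendices

The appendices contain:

1. Uniqueness and stability for Eq. (4).
2. Its closed-form solution.
3. The expansion of the cavity equations.
4. The removal of the regularizer $\eta$.
5. The proofs of Theorems 2 and 3.

The constants $C,c_0>0$ may change from line to line. They may depend on $q,\omega,\varrho,\mathcal K$ and the order of an expansion or moment, but not on $N$, $d$ or $z$. We write $\operatorname{Re}W=(W+W^\dagger)/2$ and omit factors $\otimes1$ where no confusion arises.

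## S1. Uniqueness and stability of the fixed point

The matrix $1+i\Lambda S$ is invertible when $\operatorname{Re}\Lambda>0$. Direct multiplication gives

$$W_\Lambda-W_{\Lambda'}=-W_\Lambda(\Lambda-\Lambda')W_{\Lambda'},\qquad \operatorname{Re}W_\Lambda=W_\Lambda^\dagger(\operatorname{Re}\Lambda)W_\Lambda . \tag{S1}$$

In particular, $\operatorname{Re}\Lambda\ge\lambda>0$ implies $\|W_\Lambda\|\le1/\lambda$.

For any $2\times2$ matrix $\Sigma$, the two blocks in the first block column of $1+i\Sigma S$ commute. Therefore

$$\det(1+i\Sigma S)=\det K,\qquad K=1-i\Sigma_{21}b-i\Sigma_{12}b^\top+(\det\Sigma)\,b^\top b .$$

On $\mathcal Q_+$ we have $K=(1-gb)^\dagger(1-gb)+v^2b^\top b>0$, and (2) gives $\det K=D$.

The differential of $\ln\det K$ is $\operatorname{tr}(\operatorname{Tr}_2W_\Sigma\,d\Sigma)$. It follows that $\operatorname{Tr}_2W_\Sigma\in\mathcal Q_+$, with diagonal entries $v\ell$, where $\ell=\operatorname{tr}(b^\top bK^{-1})$. Equation (4) becomes

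$$v/s=\eta+pv\ell,\qquad g^*/s=z+p\big[g^*\ell-\operatorname{tr}(bK^{-1})\big]. \tag{S2}$$

Its solutions are the critical points on $\mathcal Q_+$ of

$$\Psi=2\eta v+2(z_1\xi+z_2\zeta)-\ln s+p\ln D .$$

Indeed, the gradient of $\Psi$ for the nondegenerate pairing $\operatorname{tr}(EE')$ on $\mathcal Q$ is $\mathcal T(\Sigma)^{-1}-\Sigma^{-1}$. At $\eta=0$, in the coordinates $(\xi,\zeta,s)$, the critical point equations are (5). The Hessian of $\Psi$ at a solution is $-H$.

**Lemma 1.** *For $\eta\ge0$, the map $\mathcal T$ has at most one fixed point in $\mathcal Q_+$, and $1-\mathcal T'$ is invertible on $\mathcal Q$ at that point. For $z\in\mathcal D$, the fixed point $\Sigma_*(z,\eta)$ exists for all $\eta\ge0$. It is real analytic in $(z,\eta,q)$, including at $\eta=0$.*

*Proof.* Each element of $\mathcal Q$ is a multiple of a unitary matrix. Give $\mathcal Q_+$ the hyperbolic metric $\|d\Sigma\|/v$. Inversion is an isometry, and adding $M$ does not increase lengths.

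Let $W=W_\Sigma$, and let $E\in\mathcal Q$ be unitary. The derivative of $\operatorname{Tr}_2W$ along $E$ is $-E'$, where $E'=\operatorname{Tr}_2(WEW)$. Write $E'=\|E'\|V$ with $V\in\mathcal Q$ unitary. By (S1), $\operatorname{tr}W^\dagger W=2\ell$. The Cauchy–Schwarz inequality gives

$$2\|E'\|=\operatorname{tr}(V^\dagger W\,EW)\le2\ell, \tag{S3}$$

with equality only if $EW=W^\dagger V$. Thus $\mathcal T$ does not increase hyperbolic distances.

Suppose that $\mathcal T'E=E$ at a fixed point, that is, $E=p\Sigma E'\Sigma$. Taking norms and using (S2) and (S3), we get $1=ps\|E'\|\le ps\ell\le1$. Hence equality holds in (S3), and also $V\Sigma=\Sigma^\dagger E$. Clearing denominators in $EW=W^\dagger V$ yields

$$ES+SV=iS(\Sigma^\dagger E-V\Sigma)S=0 .$$

Since $b$ and $b^\top$ are linearly independent, $E\sigma^\pm=-\sigma^\pm V$. This forces $E=\pm1$ and $V=-E$. Then $\Sigma+\Sigma^\dagger=0$, contradicting $v>0$. So $1-\mathcal T'$ is invertible, and therefore so is the Hessian of $\Psi$.

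If there were two fixed points, the geodesic between them would be fixed pointwise. This would give $\mathcal T'$ the eigenvalue $1$, which proves uniqueness.

The implicit function theorem gives analyticity. It also shows that the set of $\eta\ge0$ admitting a fixed point is open. For $\eta>0$, a fixed point satisfies $\|\Sigma\|\le1/\eta$ and $v\ge\eta s$. Moreover, $s$ stays away from zero, because $\mathcal T(\Sigma)^{-1}$ is bounded near $\Sigma=0$. The set is therefore also closed in $(0,\infty)$. For $z\in\mathcal D$ it contains $0$, so it is all of $[0,\infty)$. ∎

## S2. Closed-form solution

By Lemma 1, $\mathcal D$ is open and the solution of (5) is unique and analytic. Differentiating $\nabla\Psi=0$ gives $H\,\partial_{z_j}(\xi,\zeta,s)^\top=2e_j$ for $j=1,2$. This proves (6).

Appendix S5 shows, using only Lemma 1 and Appendices S3–S4, that

$$\rho_0\ge0,\qquad \int_{\mathcal D}\rho_0\,d^2z\le\min(1,r/q). \tag{S4}$$

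We use these two facts here.

**The case $\omega\neq0$.** Put $w=g^*/s$ and $\epsilon=v/s$. Then $1/s=|w|^2+\epsilon^2$ and $K/s=K_w:=(w-b)^\dagger(w-b)+\epsilon^2$. At $\eta=0$, Eq. (S2) reads

$$\varphi(w,\epsilon):=\operatorname{tr}(b^\top bK_w^{-1})=q,\qquad z=\Phi(w):=\frac ps\operatorname{tr}(bK_w^{-1}).$$

The function $\varphi$ decreases strictly to zero as $\epsilon^2$ increases. So there is a root $\epsilon>0$, necessarily unique, exactly when

$$\varphi(w,0)=\|b(w-b)^{-1}\|_{\rm HS}^2>q .$$

Since $b\operatorname{adj}(w-b)=wb-\kappa$, this is condition (7). By Lemma 1, $\Phi:\Omega\to\mathcal D$ is a bijection with analytic inverse.

The functions $\epsilon^2$ and $\Phi$ extend analytically to a neighbourhood of the compact set $\overline\Omega$. Hence $\mathcal D$ is bounded and $\partial\mathcal D=\Phi(\partial\Omega)$. On $\partial\Omega$ we have $\epsilon=0$, $g=1/w$ and

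$$w\operatorname{tr}[b(w-b)^{-1}]=|w|^2\operatorname{tr}(bK_w^{-1})-qw .$$

Thus $\Phi=w+pw\operatorname{tr}[b(w-b)^{-1}]=\Phi_0$ on $\partial\Omega$.

Let $\Omega'$ be a component of $\Omega$, and suppose first that $q\ne2$. Since $\varphi(0,0)=2$, the origin is not on $\partial\Omega$. Stokes' theorem gives the mass of $\Phi(\Omega')$, up to an orientation sign, as

$$\frac1{2\pi i}\int_{\Omega'}dg\wedge dz=\frac1{2\pi i}\oint_{\partial\Omega'}\frac{\Phi_0'(w)}w\,dw=p\,n'+(1-2p)\mathbf 1_{0\in\Omega'} . \tag{S5}$$

Here $n'$ is the number of eigenvalues $b_1,b_2$ of $b$ in $\Omega'$, and we used $\Phi_0'=1-p\sum_kb_k^2/(w-b_k)^2$.

For $q=2$, remove the disc $|w|\le t$. The function $\Phi_0'/w$ is then bounded near zero, and $g\,dz=O(t)\,(|dw|+|d\ln s|)$ on the new arcs. On these arcs $s$ is algebraic of bounded degree, so it has boundedly many monotone pieces, and $c_0\le s\le t^{-2}$. The arcs contribute $O(t\ln(1/t))$, and (S5) remains valid.

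Summing (S5) over the components gives $\min(1,2/q)$. Together with (S4), this is the total mass.

It remains to show that each component has nonzero mass. Since $\varphi(\cdot,0)$ is subharmonic away from $b_1$ and $b_2$, we have $n'\ge1$. So (S5) could vanish only if $q=1$, $n'=1$ and $0\in\Omega'$. But Schur's inequality gives $\varphi(w,0)>|b_k/(w-b_k)|^2\ge1$ on each segment $[0,b_k]$, which forces $n'=2$ in that case. Being analytic and nonnegative, $\rho_0$ is therefore positive almost everywhere.

**The case $\omega=0$.** Rescale $z'=2z$, $g'=g/2$ and $s'=s/4$. Equation (5) becomes

$$g'=\frac{s'z'^*-c}{1-c^2},\qquad s'^2|z'|^2+k_0s'=1 .$$

Hence $1/s'=(k_0+\varpi)/2$. Differentiating $g'$ and imposing $|g'|^2<s'$ gives (9).

The point $(\varpi,4z_1,4z_2)$ lies on a hyperboloid, on which $d^2z/\varpi$ is Lorentz invariant. A boost maps $\mathcal D$ to $\{\varpi<(1-c^2)(1+p)\}$. The mass is therefore $(1+p-|p-1|)/2=\min(1,p)$. This completes the proof of Theorem 1. ∎

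## S3. Expansion of the cavity equations

For $\eta>0$, let

$$\mathcal G=(M\otimes1_N-i\sigma^+\otimes F-i\sigma^-\otimes F^\top)^{-1},$$

and let $\Sigma_i$ be its $2\times2$ diagonal blocks. Put $A=z-F$ and $\mathcal L_\eta(A)=\frac12\ln\det(A^\dagger A+\eta^2)$. The average $N^{-1}\sum_i\Sigma_i$ belongs to $\mathcal Q_+$, with entries

$$v_N=\frac\eta N\operatorname{tr}(A^\dagger A+\eta^2)^{-1},\qquad g_N=\frac2N\,\partial_z\mathcal L_\eta(A). \tag{S6}$$

The next lemma follows the standard local resolvent argument [23].

**Lemma 2.** *Fix $d$ and $z$. Every sequence of sizes $N$ has a subsequence along which, for all $\eta>0$, the empirical law of the $\Sigma_i$ converges in probability to a deterministic solution of (3). This solution is continuous in $\eta$ and has $\langle\Sigma\rangle\in\mathcal Q$. It satisfies*

$$\operatorname{Re}\Sigma\ge0,\quad \operatorname{Re}W_\Lambda\ge0,\quad \|\Sigma\|\le\frac1\eta,\quad \|W_\Lambda\|\le C\Big(1+\frac1{d\eta}\sum_j|u_j|^2\Big). \tag{S7}$$

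*Proof.* Replacing a column changes $\mathcal G^{-1}$ by a matrix of rank at most $8$. It therefore changes $\mathcal G$ by at most $16/\eta$ in trace norm. By the Efron–Stein inequality, empirical averages of Lipschitz functions of the $\Sigma_i$ have variance $O(1/N)$. The bounds $\|\Sigma_i\|\le1/\eta$ and $\|\partial_\eta\Sigma_i\|\le\eta^{-2}$ give the subsequence and the continuity.

Delete the columns adjacent to row $1$. This does not change the limiting law. The other neighbours of these columns are placed uniformly, independently of the new resolvent. Their diagonal blocks are thus asymptotically independent samples of the limiting law. The off-diagonal blocks between them tend to zero in probability, because $\sum_j\|\mathcal G_{ij}\|^2\le2/\eta^2$.

Let $G$ be the compression of the new resolvent to these sites and row $1$. Restoring the columns replaces $G$ by $G(1+iVG)^{-1}$, with $V$ Hermitian. This map is continuous on the compact set $\{\operatorname{Re}G\ge\eta G^\dagger G\}$, which contains all such compressions, and it preserves that set. For block-diagonal $G$, the Schur complement formula gives (3).

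Finally, write $\Lambda=U^\top GU$, where $G=\bigoplus_j\Sigma_j$ and $U$ stacks the matrices $1\otimes u_j^\top/\sqrt d$. Then

$$W_\Lambda=iS+SU^\top G\,(1+iUSU^\top G)^{-1}US,$$

which gives the last bound in (S7). ∎

We work with any such solution, and write $\bar\Sigma=\langle\Sigma\rangle$ and $\|\cdot\|_k=\langle\|\cdot\|^k\rangle^{1/k}$. Set $\eta_0=2\|S\|$.

**Lemma 3.** *Fix $n'$ and $k$. For large $d$, we have $\|\Sigma-\Sigma_*(z,\eta)\|_k\le Cd^{-1/2}$. The bound is uniform for $z\in\mathcal K$, for $d^{-n'}\le\eta\le\eta_0$, and for aspect ratios near $q$.*

*Proof.* By Lemma 1, $\Sigma_*$ ranges over a compact subset of $\mathcal Q_+$. Choose $\vartheta>0$ small, and suppose first that $\|\Sigma-\Sigma_*\|_1\le\vartheta$.

Then $\operatorname{Re}\Sigma\ge c_0$ with probability at least $1/2$. All terms in $\operatorname{Re}\Lambda$ are positive semidefinite, and $u$ has a density. A Poisson tail bound therefore gives $\operatorname{Re}\Lambda\ge c_0$ outside an event of probability $Ce^{-c_0d}$. By (S1), (S7) and $\eta\ge d^{-n'}$, every moment of $\|W_\Lambda\|$ is bounded uniformly in $d$.

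Next, $\|\Lambda\|\le C$ with probability at least $3/4$. When also $\operatorname{Re}\Lambda\ge c_0$, Eq. (S1) gives

$$\operatorname{Re}W_\Lambda\ge c_0S^2/\|1+iS\Lambda\|^2 .$$

The matrix $R_u(S^2)=\operatorname{diag}(|b^\top u|^2,|bu|^2)$ is almost surely positive definite. The same Poisson bound gives $\operatorname{Re}\Sigma^{-1}\ge c_0$ outside an event of probability $Ce^{-c_0d}$. So every moment of $\|\Sigma\|$ is bounded as well.

The $k$-th cumulants of the two sums in (3) are

$$d^{1-k}\big\langle(\Sigma\otimes uu^\top)^{\otimes k}\big\rangle\qquad\text{and}\qquad p\,d^{1-k}\big\langle R_u(W_\Lambda)^{\otimes k}\big\rangle . \tag{S8}$$

Hence $\|\Lambda-\bar\Sigma\otimes1\|_k\le Cd^{-1/2}$. Apply (S1), then the second formula in (S8), then the resolvent identity. This gives

$$\|\Sigma-\mathcal T(\bar\Sigma)\|_k\le Cd^{-1/2}. \tag{S9}$$

Since $\bar\Sigma\in\mathcal Q$ and $\vartheta$ is small, Lemma 1 gives $\|\bar\Sigma-\Sigma_*\|\le C\|\bar\Sigma-\mathcal T(\bar\Sigma)\|\le Cd^{-1/2}$. This proves the claim under our supposition.

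At $\eta=\eta_0$, the moment bounds follow directly from (S7), and $\|\bar\Sigma\|\,\|S\|\le1/2$. So (S9) holds there without any supposition. Compactness and uniqueness of the fixed point then give $\|\Sigma-\Sigma_*\|_1\to0$ uniformly as $d\to\infty$.

The quantity $\|\Sigma-\Sigma_*\|_1$ is continuous in $\eta$, and we have shown that it cannot lie in $(Cd^{-1/2},\vartheta]$. It therefore stays below $Cd^{-1/2}$ down to $\eta=d^{-n'}$. ∎

**Proposition 4.** *There are analytic functions $g_k$ on $\mathcal D$, with $g_0=g$, such that for $\eta=d^{-n'}$ with $n'\ge n$, and uniformly on $\mathcal K$,*

$$\limsup_{N\to\infty}\Big\langle\Big|g_N-\sum_{k<n}d^{-k}g_k\Big|\Big\rangle\le Cd^{-n}.$$

*Each $g_k$ is rational in the entries of $\Sigma_*$, and $g_1=-\frac p2\,\partial_z\Theta(\Sigma_*)$.*

*Proof.* Collect the moments $\mathsf m_k=\langle(\Sigma-\Sigma_*)^{\otimes k}\rangle$, $1\le k<2n$, into a vector $\mathsf m$.

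Iterate (S1) to expand $W_\Lambda$ around $\Lambda=\Sigma_*\otimes1$. Likewise expand the inverse in (3) around $\Sigma_*$. By Lemma 3 and Hölder's inequality, terms of degree at least $2n$, including the remainders, have averages $O(d^{-n})$. By (S8), the other averages are polynomials in $\mathsf m$ and $1/d$. Thus

$$\mathsf m=\mathcal P(\mathsf m,1/d)+O(d^{-n}).$$

The coefficients of the polynomial map $\mathcal P$ are polynomials in the entries of $\Sigma_*$ and $W_{\Sigma_*}$ and in moments of $u$. Since $\mathsf m_1\in\mathcal Q$, we may project the first component of $\mathcal P$ onto $\mathcal Q$.

At $1/d=0$ only the first cumulants remain. Therefore

$$\mathcal P_k(\mathsf m,0)=\big(\mathcal T(\Sigma_*+\mathsf m_1)-\Sigma_*\big)^{\otimes k}+O(\|\mathsf m_1\|^{2n}).$$

So $\mathcal P(0,0)=0$, and its derivative in $\mathsf m$ is $\mathcal T'$ in the first diagonal block and zero elsewhere. By Lemma 1, the equation $\hat{\mathsf m}=\mathcal P(\hat{\mathsf m},1/d)$ has a unique small solution, analytic in $(1/d,z,\eta)$ up to $\eta=0$. Since $\mathsf m$ is small, $\mathsf m=\hat{\mathsf m}+O(d^{-n})$.

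Taylor expansion in $1/d$ and $\eta$ now gives the stated estimate, with rational coefficients. These do not depend on the subsequence in Lemma 2. They do not depend on $n$ either, by uniqueness of the expansion at each fixed $\eta>0$ and continuity at $\eta=0$.

For the first correction, write $W=W_{\bar\Sigma}$ and $R=R_u(W)$. Keeping the second cumulants in (S8) gives, up to $O(d^{-3/2})$,

$$\langle W_\Lambda\rangle=W+\tfrac1dW\langle\bar\Sigma R\bar\Sigma\otimes uu^\top\rangle W,\qquad \bar\Sigma^{-1}=M+p\operatorname{Tr}_2\langle W_\Lambda\rangle-\tfrac pd\langle R\bar\Sigma R\rangle .$$

By (S1), the gradient of $\Theta$ satisfies

$$\tfrac12\nabla\Theta=\langle R\bar\Sigma R\rangle-\operatorname{Tr}_2\big[W\langle\bar\Sigma R\bar\Sigma\otimes uu^\top\rangle W\big].$$

Consequently $\nabla(\Psi-\frac p{2d}\Theta)(\bar\Sigma)=O(d^{-3/2})$. The coefficient $\Sigma^{(1)}$ of $1/d$ in $\bar\Sigma$ thus obeys $\Psi''[\Sigma^{(1)},E]=\frac p2\Theta'[E]$ for all $E\in\mathcal Q$.

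Differentiating $\nabla\Psi(\Sigma_*)=0$ in $z$ shows that $-\Psi''[\partial_z\Sigma_*,E]$ is the $g$-coordinate of $E$. Taking $E=\Sigma^{(1)}$ gives $g_1=-\frac p2\partial_z\Theta(\Sigma_*)$. ∎

## S4. Removal of the regularizer

**Proposition 5.** *Let $\eta=d^{-2n-32}$. For large $d$ and $z\in\mathcal K\setminus\{0\}$, the nonnegative variable $\mathcal X_N=N^{-1}[\mathcal L_\eta(A)-\ln|\det A|]$ satisfies*

$$\|\mathcal X_N\|_2\le C_d\big(1+|\ln|z||\big),\qquad \limsup_{N\to\infty}\langle\mathcal X_N\rangle\le Cd^{-n}\big(1+|\ln|z||\big).$$

*Proof.* For a subgraph $\Gamma'$, let $F(\Gamma')$ be obtained by setting all weights outside $\Gamma'$ to zero.

**Step 1: the cost of adding an edge.** Let $P$ be a polynomial of bounded degree in one or two independent weights, with values in a normed space. Let $|P|$ be the largest norm of its coefficients. Then

$$\mathbb P\big(\|P(u)\|\le t|P|\big)\le Ct^{c_0}. \tag{S10}$$

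To see this, apply a linear functional to reduce to a real polynomial. The Remez inequality [24] states that, for degree $k$ and a subset $E$ of a ball $B\subset\mathbb R^j$,

$$\sup_B|P(u)|\le\big(4j\operatorname{vol}B/\operatorname{vol}E\big)^k\sup_E|P(u)| .$$

Use it on a ball whose radius is a small power of $1/t$. The density bound controls the inside of the ball, and Markov's inequality controls the outside.

We call $(\ln|P|-\ln\|P(u)\|)_+$ the *loss*. By (S10), its first two moments are at most $C$.

Every minor of $A$ has degree at most two in a single edge weight, and $|P|\ge\|P(0)\|$. So adding an edge with a fresh weight lowers the logarithm of the norm of any exterior power of $A$ by at most one loss.

Adding all edges to the empty graph gives $\ln|\det A|\ge N\ln|z|-\sum\text{losses}$. Also $\mathcal L_\eta(A)\le N(|z|+\eta)+\sum_{ij}|F_{ij}|$. This proves the first assertion. It also allows us to discard events whose probability tends to zero as $N\to\infty$.

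**Step 2: a typical event and a core.** Set

$$\alpha=\sqrt\eta=d^{-n-16},\qquad \gamma=d^{-7},\qquad J=\lceil d^{-n-1}N\rceil .$$

Hold the last $J$ columns in reserve, and let $\Gamma'$ be the remaining graph. With probability tending to one, the following event $\mathcal E$ occurs.

- (a) Every set of $k\le d^{-6}N$ vertices of $\Gamma$ spans at most $5k/4$ edges.
- (b) Both $\sum_t(\sum_{i\in\partial t}|u_{it}|)^2$ and $\sum_t\sum_{i\ne j\in\partial t}|u_{it}^\top bu_{jt}|^{-c_0}$ are at most $Cd^2N$. Here $\partial t$ is the set of neighbours of $t$.
- (c) At most $e^{-c_0d}N$ vertices of $\Gamma'$ have degree below $23$.
- (d) The matrix $z-F(\Gamma')$ has at most $C\alpha N$ singular values below $\alpha$.

For (a), the union bound is $\sum_k[Cd^{5/4}(k/N)^{1/4}]^k$, which tends to zero. Properties (b) and (c) are laws of large numbers, using (S10) for the negative power. For (d), the number of such singular values is at most $2\alpha Nv_N$, with $v_N$ taken at regularizer $\alpha$. Lemmas 2 and 3 bound $v_N$, since the aspect ratio of $\Gamma'$ is close to $q$.

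Delete from $\Gamma'$ the $k$ vertices in (c). Then repeatedly delete any vertex with fewer than $20$ remaining neighbours. Each later vertex has at least three neighbours among those already deleted. After $k$ further deletions, $2k$ vertices would span at least $3k$ edges, contradicting (a).

On $\mathcal E$, the process therefore removes at most $Ce^{-c_0d}N$ vertices and edges. Call the resulting graph $\Gamma_0$, its set of rows $V_0$, and put $N_0=|V_0|$. This graph has minimum degree at least $20$. It is independent of the weights and of the reserved columns.

**Step 3: approximate null spaces are spread out.** Work on $\mathcal E$. Let $A'$ be the $N_0\times N_0$ matrix $z-F(\Gamma'')$, where $\Gamma_0\subset\Gamma''\subset\Gamma$ and $\Gamma''$ has row set $V_0$. For a large constant $C_1$, put

$$\theta_m=\exp\big[-C_1\ln^2(2N/m)\big].$$

*Claim.* Let $\Pi$ be an orthogonal projector of rank $m$, with $1\le m\le\gamma N$. Suppose that all rows of $A'\Pi$, except possibly one, have norm at most $\theta_m$. Then $\pi_i:=\|\Pi e_i\|\ge\theta_m$ for at least $\gamma N$ indices $i$. The same holds with $A'^\dagger$ in place of $A'$.

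Let $\pi_{(k)}$ be the $k$-th largest of the $\pi_i$. For $k\le\gamma N$, let $U\subset U^+$ index the largest $k$ and $2k$ values. All vertex sets used below have size at most $41k$, so (a) applies to them.

Select $20$ edges of $\Gamma_0$ at each row of $U$. Let $B_2$ be the set of their endpoints that have at least two neighbours in $U^+$ in $\Gamma$. The number $e$ of edges between $B_2$ and $U^+$ satisfies

$$2|B_2|\le e\le\tfrac54(2k+|B_2|),$$

so $e<7k$. We can therefore choose a set $B_1$ of $k$ selected columns, each with exactly one neighbour in $U^+$.

From each column of $B_1$, select $19$ further edges of $\Gamma_0$. They end outside $U^+$. Call an endpoint *bad* if it is adjacent in $\Gamma$ to at least two columns that have a neighbour in $U^+$. Let $V_2$ be the set of bad endpoints. For each one with only one neighbour in $B_1$, put a second such column into a set $B'$.

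Let $e'$ count the edges between $V_2$ and $B_1\cup B'$. Then $|B'|\le|V_2|\le e'/2$, and (a) applied to $U^+\cup B_1\cup B'\cup V_2$ gives

$$e'+|B'|\le\tfrac54\big(3k+|B'|+|V_2|\big).$$

Hence $e'\le15k$. So at least $4k$ rows $j\notin U^+$ are joined to $U^+$ by exactly one path $j,t,i$ of length two. This path lies in $\Gamma_0$ and ends in $U$.

By (b) and $d^7\le N/k$, at most $k$ of these rows have $|A'_{ji}|<(k/N)^C$. Similarly, at most $k$ have $\sum_l|A'_{jl}|>(N/k)^C$. Choose a row that is in neither group and is not the exceptional row. The triangle inequality for this row of $A'\Pi$ gives, after increasing $C$,

$$\pi_{(2k)}\ge(k/N)^C\pi_{(k)}-\theta_m .$$

Let $\chi=m/2N$ and $k_1=\lceil m/2\rceil$. Since $\sum_i\pi_i^2=m$ and $\pi_i\le1$, we have $\pi_{(k_1)}\ge\chi$. Induction gives $\pi_{(2^jk_1)}\ge\chi^{(C+1)(j+1)}$, as long as the right-hand side exceeds $\theta_m$. At most $\log_2(1/\chi)$ doublings are needed to pass $\gamma N$. This proves the claim for large $C_1$.

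**Step 4: removing the small singular values.** Define

$$\mathcal V_m(A')=\ln\|\wedge^{N_0-m}A'\|,$$

the sum of the logarithms of all but the $m$ smallest singular values. Start from the matrix $A_0$ of $\Gamma_0$. Let $m_0$ be the number of its singular values below $\alpha$. On $\mathcal E$, property (d) and the rank inequality give $m_0\le C\alpha N$. In addition,

$$\mathcal L_\eta(A_0)\le\mathcal V_{m_0}(A_0)+N\eta/2 . \tag{S11}$$

We add the reserved columns one by one, keeping only their edges into $V_0$. Meanwhile we lower an index $m$, starting from $m_0$, and follow $\mathcal V_m(A')$ for the current matrix $A'$.

Before each addition, lower $m$ for as long as $m\ge1$ and the $m$-th smallest singular value is at least $\theta_m$. Each such move costs at most $\ln(1/\theta_m)$.

Suppose that $m\ge1$ afterwards, and let $\Pi_i=1-e_ie_i^\top$. Call a pair $i\ne j$ *useful* if

$$\mathcal V_m(\Pi_iA'\Pi_j)\ge\mathcal V_m(A')+2\ln\theta_m .$$

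Let $\Pi$ project onto the $m$ lowest left singular vectors of $A'$. Evaluating on the exterior product of the other singular vectors gives

$$\mathcal V_m(\Pi_iA')\ge\mathcal V_m(A')+\ln\|\Pi e_i\| .$$

By Step 3, on $\mathcal E$ the last term is at least $\ln\theta_m$ for at least $\gamma N$ indices $i$. For each such $i$, repeat the argument with the $m$ lowest right singular vectors of $\Pi_iA'$. Its singular values are no larger than those of $A'$, and row $i$ is the permitted exception. So on $\mathcal E$ there are at least $\gamma^2N^2/2$ useful ordered pairs.

If the next column has at least two neighbours in $V_0$, choose an ordered pair $(i,j)$ of them uniformly. If this pair is useful, add its two edges first. The new value of $\wedge^{N_0-m+1}A'$ is a polynomial in their weights $u_i,u_j$, with bilinear part

$$-\frac1d\big[(u_i^\top bu_j)\,\mathsf D_{ij}+(u_i^\top b^\top u_j)\,\mathsf D_{ji}\big].$$

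Here $\mathsf D_{ij}$ is the derivative of $\wedge^{N_0-m+1}A'$ with respect to $A'_{ij}$. Up to row and column signs, its nonzero entries are the minors of order $N_0-m$ that avoid row $i$ and column $j$. Thus $\ln\|\mathsf D_{ij}\|=\mathcal V_m(\Pi_iA'\Pi_j)$.

Since $b$ and $b^\top$ are linearly independent, some coefficient of this polynomial has norm at least $c_0\|\mathsf D_{ij}\|/d$. We may therefore lower $m$ by one, at a cost of $2\ln(1/\theta_m)+\ln(Cd)$ and one loss. Every other edge is added at the cost of one loss.

Call an addition *productive* if $m=0$, or there are fewer than $\gamma^2N^2/2$ useful pairs, or the chosen pair is useful. When $N_0\ge N/2$, each addition is productive with conditional probability at least $\gamma^2/4$, given the past. With probability tending to one, at least $\gamma^2J/8\ge d\alpha N/8$ additions are productive.

On $\mathcal E$, every productive addition with $m\ge1$ lowers $m$. Since $m_0\le C\alpha N$, the index reaches zero for large $d$.

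**Step 5: collecting the errors.** Restore the rows outside $V_0$ as isolated vertices, and then add all remaining edges. Their weights have not yet been used. We obtain

$$\ln|\det A|\ge\mathcal V_{m_0}(A_0)+(N-N_0)\ln|z|-2\sum_{m\le m_0}\ln\frac1{\theta_m}-m_0\ln(Cd)-\sum\text{losses}. \tag{S12}$$

The third and fourth terms together are $O(\alpha N\ln^2d)$. On $\mathcal E$, the expected sum of the losses is at most $Cd(J+e^{-c_0d}N)\le Cd^{-n}N$.

On $\mathcal E$, the matrix $F-F(\Gamma_0)$ has rank at most $3J$ and trace norm at most $CdN$. Use $\|\mathcal G\|\le1/\eta$, the inequality $|\det(1+E)|\le\prod_j(1+s_j(E))$ for singular values $s_j$, and concavity of the logarithm. They give

$$\mathcal L_\eta(A)\le\mathcal L_\eta(A_0)+\frac{N-N_0}2\ln(|z|^2+\eta^2)+3J\ln\Big(1+\frac{CdN}{J\eta}\Big).$$

The last term is $O(d^{-n}N)$. Combining this bound with (S11) and (S12) proves the proposition. ∎

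## S5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Let $f$ be a $C^2$ function supported in a fixed compact subset of $\mathcal D$. Then

$$\int f\,d\mu_F=\frac1{2\pi N}\int\Delta f\,\ln|\det(z-F)|\,d^2z .$$

By Proposition 5 and Fatou's lemma, we may replace the logarithm by $\mathcal L_\eta$. The mean error as $N\to\infty$ is at most $Cd^{-n}\|f\|_{C^2}$. By (S6), the resulting integral is $-\pi^{-1}\int g_N\,\partial_{z^*}f\,d^2z$. Proposition 4 and integration by parts give

$$\limsup_{N\to\infty}\Big\langle\Big|\int f\,d\mu_F-\sum_{k<n}d^{-k}\int f\rho_k\,d^2z\Big|\Big\rangle\le Cd^{-n}\|f\|_{C^2},\qquad \rho_k=\frac1\pi\partial_{z^*}g_k . \tag{S13}$$

The $\rho_k$ are real because $\mu_F$ is real, and the formula for $g_1$ gives (11).

Now bound the indicator of $B$ from above and below by smooth functions. They can be chosen to differ from it only within distance $d^{-n}$ of $\partial B$, and to have $C^2$ norm $O(d^{2n})$. By convexity, that region has area $O(d^{-n})$. Applying (S13) at order $3n$ proves (10).

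Equation (S13) also implies $\rho_0\ge0$. Let $0\le\psi\le1$ be smooth, with compact support in $\mathcal D\setminus\{0\}$. Since $\operatorname{rank}F\le rT$, the measure

$$(1-\psi)\mu_F-(1-rT/N)_+\,\delta_0$$

is nonnegative. As $N\to\infty$ and then $d\to\infty$, its mass tends to $\min(1,r/q)-\int\psi\rho_0$. This proves (S4).

By Appendix S2, this limiting mass can be made arbitrarily small by the choice of $\psi$. Applying (S13) to smooth approximations of $\psi f$ then proves (12). ∎

**Proof of Theorem 3.** Let $m_r$ be the largest number of edges in a subgraph of $\Gamma$ with row degrees at most $1$ and column degrees at most $r$. Expanding minors shows that $\operatorname{rank}X\le m_1$ and $\operatorname{rank}(X\ Y)\le m_2$. Thus $F$ has at most $m_r$ nonzero eigenvalues.

Let $\mathsf e$ be the sum of the principal minors of $F$ of order $m_r$. On an optimal subgraph, $\mathsf e$ is a product of determinants of blocks of size at most $r$. Each of these is a nonzero polynomial in the weights. Apply (S10) to the blocks, and then add the other edges one at a time. This gives $\langle\ln|\mathsf e|\rangle\ge-C_dN$.

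Hence, almost surely, there are exactly $m_r$ nonzero eigenvalues, and their product is $\mathsf e$. Since $\sum_i|\lambda_i|\le\sum_{ij}|F_{ij}|$, we get

$$\Big\langle\sum_{0<|\lambda_i|<1}\ln\frac1{|\lambda_i|}\Big\rangle\le C_dN .$$

This is the stated bound near the origin.

Lelarge [22] computed the limiting size of maximum degree-constrained subgraphs for graphs that converge locally to a bipartite Galton–Watson tree. For Poisson degrees with means $pd$ and $d$, and constraints $1$ and $r$, his formula is

$$\frac{m_r}N\to\min_{0\le\theta\le1}\Big\{1-e^{-pd\,\mathbb P(\mathrm{Poi}(d\theta)<r)}+rp\,\mathbb P\big(\mathrm{Poi}(d\theta)>r\big)\Big\}.$$

The convergence holds in probability, since replacing one column changes $m_r$ by at most $r$. This proves (13), and $\theta=0$ gives the lower bound there.

Finally, the expected number of components of $\Gamma$ consisting of a single edge is asymptotic to $Npd\,e^{-d-pd}$. Each contributes the eigenvalue $(1+\omega)x_{it}y_{it}/2d$, which is real and almost surely nonzero. ∎
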